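\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ord}{\operatorname{ord}}

\title{On a theorem of Girard about tiny zero-sum subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A question of Erd\H{o}s and Lemke leads to the invariant $\mathsf{t}(G)$, the
least length forcing a sequence over a finite Abelian group $G$ to have a
non-empty zero-sum subsequence of cross number at most one. Girard bounded
$\mathsf{t}(G)$ in terms of the rank and the exponent of $G$. We give a short
proof of his theorem, by an induction which removes the smallest prime factor
from the exponent. The same inductive step lowers the constant in his linear
bound from $2c_r$ to $\frac43c_r$, where $c_r$ is the Alon--Dubiner constant.
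\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ stands for a finite Abelian group in additive notation, and $C_n$
for a cyclic group with $n$ elements. The exponent $\exp(G)$ is the largest order
of an element of $G$. The rank of $G$ is the least size of a generating set, and
it does not increase on passing to a subgroup. Each divisor $d$ of $\exp(G)$
gives a subgroup of exponent $d$, namely
\[
G_d=\{x\in G : dx=0\}.
\]

A sequence $S=(g_1,\dots,g_\ell)$ over $G$ has \emph{length} $|S|=\ell$, and its
\emph{sum} and \emph{cross number} are
\[
\sigma(S)=\sum_{i=1}^{\ell}g_i
\qquad\text{and}\qquad
\mathsf{k}(S)=\sum_{i=1}^{\ell}\frac{1}{\ord(g_i)}.
\]
A non-empty sequence with $\sigma(S)=0$ is a \emph{tiny} zero-sum sequence if
$\mathsf{k}(S)\le 1$, and a \emph{short} one if $|S|\le\exp(G)$. We write
$\mathsf{t}(G)-1$ for the greatest length of a sequence over $G$ with no tiny
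zero-sum subsequence, and $\eta(G)-1$ for the greatest length of one with no
short zero-sum subsequence. Clearly $\exp(G)\le\eta(G)\le\mathsf{t}(G)$.

\medskip
Erd\H{o}s and Lemke asked whether every list of $n$ divisors of $n$ has a sublist
with sum $n$. Kleitman and Lemke \cite{KL} answered this by showing that
$\mathsf{t}(C_n)=n$, and Chung \cite{Chung} gave a second proof through graph
pebbling. The inequality $\mathsf{t}(G)\le|G|$ for arbitrary $G$ is due to
Geroldinger \cite{Gero}, and a pebbling proof of it to Elledge and Hurlbert
\cite{EH}. In 2010, Girard \cite{Girard} showed that, when the rank is fixed,
$\mathsf{t}(G)$ is at most linear in $\exp(G)$. His bound is expressed by means
of the constant in the following theorem.

\begin{theorem}[Alon and Dubiner \cite{AD}]\label{AD}
Given $r\ge1$, there is a real number $c_r>0$ such that
$\eta(C_n^r)\le c_r(n-1)+1$ for all $n\ge1$.
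\end{theorem}

We let $c_r$ be the least such number. For example, $c_2=3$, because
$\eta(C_n^2)=3n-2$ (see \cite[Theorem 5.8.3]{GHK}). Later papers on
$\mathsf{t}(G)$ deal with exact values in rank two and with groups of rank three
for which $\mathsf{t}(G)>\eta(G)$; see \cite{FGPWZ,Wang,GHLQY}. We know of no
proof of Girard's general bound other than the original one.

\section{New results and plan of the paper}

For $n>1$, the least and greatest primes dividing $n$ are written $P^-(n)$ and
$P^+(n)$. We write $\tau(n)$ for the number of positive divisors of $n$, and
$\nu_p(n)$ for its $p$-adic valuation. Finally, we put
\[
1^*=1
\qquad\text{and}\qquad
d^*=\frac{d}{P^+(d)^{\nu_{P^+(d)}(d)}}\quad(d>1).
\]

Our purpose is to give a short proof of the main theorem of \cite{Girard}.

\begin{theorem}[Girard {\cite[Theorem 2.1]{Girard}}]\label{main}
If $G$ has rank $r$ and exponent $n$, then
\[
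\mathsf{t}(G)\le c_r\sum_{d\mid n}(d^*-1)+c_r(n-1)+1.
\]
\end{theorem}

The original proof first treats $p$-groups, by bounding the largest cross number
$\rho(G)$ of a sequence with no tiny zero-sum subsequence. It then partitions the
divisors of $n$ according to their greatest prime factor and solves a packing
problem in each class. Both stages use a two-parameter family of invariants
$\eta_{(d',d)}(G)$. The proof below needs no auxiliary invariant, no such
partition and no separate case of $p$-groups. It consists of one greedy
extraction, which compares $G$ with $G_{n/p}$, and one identity for $d^*$. The
only result it uses is Theorem \ref{AD} at primes.

\medskip
The extraction builds on earlier ideas. Replacing a subsequence $B$ by its sum
when $\mathsf{k}(B)\le1/\ord(\sigma(B))$ is the move behind the pebbling proofs
\cite{Chung,EH}, and it is the mechanism of \cite[Corollary 4.2 and Lemma
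4.3]{Girard}. The form of our inequality is modelled on the classical inductive
bound for $\eta(G)$ in \cite[Section 5.7]{GHK}. The closest argument we know is
that of Gao and Mu \cite[Section 3]{GM}. For the related problem of cross number
exactly one over cyclic groups, they also pass from $n$ to $n/p$ and count the
unused terms divisor by divisor. What we add is that a single step of this kind,
taken at the \emph{smallest} prime, proves Theorem \ref{main} by induction.

\medskip
From Theorem \ref{main}, Girard deduces that $\mathsf{t}(G)\le2c_r(n-1)+1$. The
same inductive step gives a smaller constant.

\begin{theorem}\label{linear}
If $G$ has rank $r$ and exponent $n$, then
\[
\mathsf{t}(G)\le\tfrac43\,c_r(n-1)+1.
\]
\end{theorem}

Sections \ref{step} and \ref{proof} contain the whole proof of Theorem
\ref{main}. Theorem \ref{linear} is proved in Section \ref{recurrence}, and
Section \ref{remarks} discusses the factor $\frac43$.

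\section{On an inductive inequality for $\mathsf{t}(G)$}\label{step}

\begin{proposition}\label{key}
Let $G$ have rank at most $r$ and exponent $n=p^\alpha k$, where $p$ is prime,
$\alpha\ge1$ and $p\nmid k$. Put $m=n/p$. Then
\[
\mathsf{t}(G)-1\le p\bigl(\mathsf{t}(G_m)-1\bigr)+c_r(p-1)\tau(k).
\]
\end{proposition}

\begin{proof}
Take a sequence $S$ over $G$ with no tiny zero-sum subsequence. Call a non-empty
subsequence $B$ a \emph{block} if
\[
|B|\le p,\qquad \sigma(B)\in G_m
\qquad\text{and}\qquad
\mathsf{k}(B)\le\frac{1}{\ord(\sigma(B))}.
\]
Remove blocks $B_1,\dots,B_s$ from $S$, one after another, until the remaining
sequence $R$ contains no block.

The sequence $(\sigma(B_1),\dots,\sigma(B_s))$ over $G_m$ has no tiny zero-sum
subsequence. Indeed, if the terms indexed by $J$ formed one, then the union of
the $B_j$ with $j\in J$ would have sum zero and cross number at most
$\sum_{j\in J}1/\ord(\sigma(B_j))\le1$. Hence $s\le\mathsf{t}(G_m)-1$.

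A single term lying in $G_m$ is a block. So the order of any term of $R$ is one
of the $\tau(k)$ divisors $d$ of $n$ which do not divide $m$, namely
$d=p^\alpha e$ with $e\mid k$. Suppose that more than $c_r(p-1)$ terms of $R$
have the same order $d$. Multiplication by $d/p$ sends them into $G_p$, which
embeds in $C_p^r$. By Theorem \ref{AD}, some non-empty subsequence $B$ of at most
$p$ of these terms satisfies $(d/p)\sigma(B)=0$. Then
\[
\sigma(B)\in G_{d/p}\subseteq G_m
\qquad\text{and}\qquad
\mathsf{k}(B)\le\frac pd\le\frac{1}{\ord(\sigma(B))},
\]
so $B$ is a block in $R$, which is impossible. Thus $|R|\le c_r(p-1)\tau(k)$, and
the result follows from $|S|\le ps+|R|$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $b(n)=n-1+\sum_{d\mid n}(d^*-1)$. We show by induction on $n$ that
$\mathsf{t}(G)-1\le c_r\,b(n)$ for every $G$ of rank at most $r$ and exponent
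$n$. For $n=1$, both sides vanish. For $n>1$, take $p=P^-(n)$ and let $m$ and $k$
be as in Proposition \ref{key}.

Let $e\mid m$. If $e$ is a power of $p$, including $e=1$, then $(pe)^*=e^*=1$.
Otherwise $P^+(e)>p$, so $(pe)^*=pe^*$, that is,
\[
(pe)^*-1=p(e^*-1)+(p-1).
\]
The second case occurs at least $\tau(k)-1$ times, since it covers every divisor
$e>1$ of $k$. Keeping only the divisors $d=pe$ in the sum defining $b(n)$, and
using $n-1=p(m-1)+(p-1)$, we get
\[
b(n)\ge n-1+\sum_{e\mid m}\bigl((pe)^*-1\bigr)\ge p\,b(m)+(p-1)\tau(k).
\]
Proposition \ref{key} and the induction hypothesis for $G_m$ now give
\[
\mathsf{t}(G)-1\le c_r\bigl(p\,b(m)+(p-1)\tau(k)\bigr)\le c_r\,b(n).\qedhere
\]
\end{proof}

\section{A special recurrence}\label{recurrence}

In this section, an integer $n>1$ is always written $n=p^\alpha k$, with
$p=P^-(n)$ and $p\nmid k$. Define a function $f$ by $f(1)=0$ and
\begin{equation}\label{deff}
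f(n)=p^\alpha f(k)+(p^\alpha-1)\tau(k).
\end{equation}

\begin{lemma}\label{odd}
Every odd $n>1$ satisfies $f(n)+\tau(n)\le n+n/P^-(n)$.
\end{lemma}

\begin{proof}
We use induction on $n$. Since $\tau(n)=(\alpha+1)\tau(k)$ and
$\alpha\le p^{\alpha-1}$, we have
\[
f(n)+\tau(n)\le p^\alpha\bigl(f(k)+\tau(k)\bigr)+p^{\alpha-1}\tau(k).
\]
If $k=1$, the right-hand side equals $n+n/p$. If $k>1$, let $q=P^-(k)$, so that
$q\ge p+2$. The proper divisors of $k$ do not exceed $k/q$, whence
$\tau(k)\le k/q+1\le2k/q$. By the induction hypothesis, the right-hand side is at
most
\[
n+\frac nq+\frac{2n}{pq}=n+\frac np\cdot\frac{p+2}{q}\le n+\frac np.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
We may assume $n>1$. Applying Proposition \ref{key} in turn to
$G,G_{n/p},\dots,G_{pk}$ gives
\[
\mathsf{t}(G)-1\le p^\alpha\bigl(\mathsf{t}(G_k)-1\bigr)+c_r(p^\alpha-1)\tau(k)
\]
for any $G$ of rank at most $r$ and exponent $n$. By induction,
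$\mathsf{t}(G)-1\le c_rf(n)$. If $k=1$, then $f(n)=n-1$. If $k>1$, then $k$ is
odd, so \eqref{deff} and Lemma \ref{odd} yield
\[
f(n)=p^\alpha\bigl(f(k)+\tau(k)\bigr)-\tau(k)
\le\tfrac43\,n-2<\tfrac43\,(n-1).\qedhere
\]
\end{proof}

\section{A few concluding remarks}\label{remarks}

Since $f(3\cdot2^\alpha)=4\cdot2^\alpha-2$, the factor $\frac43$ is the best that
\eqref{deff} can give. On the other hand, Girard's conjecture
$\mathsf{t}(C_n^r)=\eta(C_n^r)$ \cite[Conjecture 2]{Girard} would imply
$\mathsf{t}(G)\le c_r(n-1)+1$. We do not prove this in general. It does hold when
$\sum_{p\mid n}1/p\le1$, as one sees by letting the prime depend on the sequence.

Indeed, let $n>1$ and let $S$ have no tiny zero-sum subsequence. Suppose that $x$
terms of $S$ have order less than $n$, and that $x_p$ terms lie in $G_{n/p}$.
Then $\sum_{p\mid n}x_p\ge x\ge\sum_{p\mid n}x/p$, so $px_p\ge x$ for some prime
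$p\mid n$. Run the proof of Proposition \ref{key} with this prime, first removing
the $x_p$ terms lying in $G_m$ as blocks of length one. The blocks cover at most
$ps-(p-1)x_p$ terms. The sequence $R$ has at most $c_r(p-1)$ terms of order $n$,
and at most $x-x_p\le(p-1)x_p$ others. As $m$ inherits the condition on $n$,
induction gives
\[
|S|\le p\bigl(\mathsf{t}(G_m)-1\bigr)+c_r(p-1)\le pc_r(m-1)+c_r(p-1)=c_r(n-1).
\]

In particular, $\mathsf{t}(C_n^2)=3n-2$ for these $n$. We claim no priority for
this remark. A condition of this type on the primes goes back to Denley
\cite{Denley}, and the same count appears in \cite[Section 4]{GM}. Moreover, Gao,
Hui, Li, Qin and Yin \cite{GHLQY} obtain $\mathsf{t}(C_n^2)=3n-2$ for a family
which includes every $n$ having at most $P^-(n)$ distinct prime factors. We have
seen only the abstracts of \cite{FGPWZ,Wang,GHLQY}, so their lemmas may overlap
with Proposition \ref{key}.

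\end{document}
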